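\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{newthm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Norm}{Norm}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
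\newcommand{\rbar}{\overline{r}}

\title{Finite length for unramified $\mathrm{GL}_2$:\\ a proof by degenerating a torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a finite extension of $\Qp$. We give a short proof of Bertoletti's theorem that, for $K$ unramified, the smooth mod $p$ representations of $\GL_2(K)$ cut out by a generic Galois representation in the cohomology of Shimura curves have finite length, whatever their multiplicity. Like Dotto, Le, Le Hung and Morra, we count ranks over the Iwasawa algebra of a compact torus. Their argument rests on a faithfulness theorem of Zhao, which we replace with an elementary one: Frobenius and conjugation by diagonal matrices carry an annihilator from the torus to the unipotent subgroup.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main results}\label{sec:main}

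Let $p$ be a prime, $F$ a totally real field in which $p$ is unramified, and $D$ a quaternion algebra over $F$, split above $p$ and at a single real place. Choose a place $v\mid p$ and write $K:=F_v$, $f:=[K:\Qp]$, $q:=p^f$. Let $\F$ be a sufficiently large finite field of characteristic $p$, and let $\rbar\colon\Gal(\overline F/F)\to\GL_2(\F)$ be continuous and absolutely irreducible. Each compact open subgroup $V^v$ of $(D\otimes_F\mathbb A_F^{\infty,v})^\times$ gives a tower of Shimura curves $X_{V^vV_v}$, indexed by the compact open subgroups $V_v$ of $\GL_2(K)$, and hence a smooth $\GL_2(K)$-representation
\begin{equation}\label{eq:pi}
\pi(V^v):=\varinjlim_{V_v}\Hom_{\Gal(\overline F/F)}\bigl(\rbar,H^1_{\text{\'et}}(X_{V^vV_v}\times_F\overline F,\F)\bigr).
\end{equation}

For generic $\rbar$, Breuil, Herzig, Hu, Morra and Schraen \cite{BHHMS2,BHHMS4} proved that \eqref{eq:pi} has finite length under a multiplicity one assumption. Bertoletti removed that assumption, first when $\rbar$ is semisimple at $v$ \cite{Ber25} and then in the non-semisimple case \cite{Ber26}. These proofs analyse the subrepresentations by means of diagrams, $(\varphi,\Gamma)$-modules, self-duality and Cohen--Macaulayness. More recently, Dotto, Le, Le Hung and Morra \cite{DLLM} deduced finite length, even for ramified $K$, from a theorem of Zhao \cite{Zhao}. Their deduction is brief, and the local difficulty lies in Zhao's theorem. The proof given here does without it.

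Write $\omega_f,\omega_{2f}$ for the fundamental characters of levels $f,2f$. We call $\rbar$ \emph{generic} when:
\begin{enumerate}[(i)]
\item $\rbar$ remains absolutely irreducible over $F(\mu_p)$;
\item at each place $w\nmid p$ where $D$ or $\rbar$ ramifies, the local framed deformation ring of $\rbar$ is formally smooth over $W(\F)$;
\item on the inertia group at $v$, and with $m:=\sum_{j=0}^{f-1}(r_j+1)p^j$, some twist of $\rbar$ is either $\omega_f^m\oplus1$ with $12\le r_j\le p-15$ for all $j$, or $\omega_{2f}^m\oplus\omega_{2f}^{qm}$ with $13\le r_0\le p-14$ and $12\le r_j\le p-15$ for $j>0$.
\end{enumerate}
These bounds are those of \cite{BHHMS1}. They are implied by the bounds of \cite{Ber25}, which grow with $f$. Our aim is the following statement, which contains the main theorem of \cite{Ber25}.

\begin{thm}[Theorem \ref{thm:global}]\label{thm:intro-global}
For generic $\rbar$, the $\GL_2(K)$-representation $\pi(V^v)$ is of finite length.
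\end{thm}

The proof rests on two local results, which hold for every prime $p$ and every finite extension $K/\Qp$. Let $T\cong\OK$ be one of the compact subgroups of $\SL_2(K)$ defined in Section~\ref{sec:torus}. For Theorem~\ref{thm:intro-global} we take
\[
T=\exp\left(\OK\begin{pmatrix}0&1\\p&0\end{pmatrix}\right).
\]

\begin{thm}[Theorem \ref{thm:faithful}]\label{thm:intro-faithful}
Let $\pi$ be any smooth representation of $\GL_2(K)$ over $\F$. Either $\F[\![T]\!]$ acts faithfully on $\pi$, or $\SL_2(K)$ acts trivially on $\pi$.
\end{thm}

\begin{thm}[Theorem \ref{thm:fl}]\label{thm:intro-fl}
Let $\pi$ be a smooth representation of $\GL_2(K)$ over $\F$ with $\dim_\F\pi^T<\infty$. Then $\pi$ has finite length, and at most $\dim_\F\pi^T$ of its Jordan--H\"older factors are infinite-dimensional.
\end{thm}

The choice of $T$, and the observation that $\pi^T$ is finite-dimensional in the cases of interest, are due to Zhao \cite{Zhao}. The passage from faithfulness to finite length by counting ranks is that of \cite{DLLM}; compare also \cite[Theorem~1.3]{Tim}.

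What is new is Theorem~\ref{thm:intro-faithful} and its proof. Zhao proves faithfulness for infinite-dimensional finitely generated modules satisfying a Casimir annihilation condition. That proof applies the Frobenius pairs and control theorems of Ardakov, Wei and Zhang \cite{AWZ} to localised annihilator ideals along a tower of uniform subgroups, and treats two remaining subspaces of the Casimir locus separately. It uses only the action of a compact open subgroup, and so also covers the units of a quaternion division algebra, which our method does not.

We use the action of the whole of $\GL_2(K)$ instead. If a measure $\mu$ on $T$ kills $\pi$, then so does $\mu^Q$. When $Q$ is a power of $|\F|$, this is the same measure transported to the subgroup of $Q$th powers. Suitable conjugates of these subgroups converge to $\left(\begin{smallmatrix}1&\OK\\0&1\end{smallmatrix}\right)$, so $\mu$ also kills $\pi$ when viewed as a measure on that group. One then concludes with a theorem of Hu, Morra and Schraen \cite{HMS}, of which we include a short proof.

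We do not recover the finer results \cite[Theorems~1.1.2 and~1.1.3]{Ber25}, which give better bounds on the length and describe the subquotients.

\subsection{Outline of the article}

Section~\ref{sec:prelim} fixes notation and states the one local property of \eqref{eq:pi} that we need: up to d\'evissage, the graded module of its dual is killed by a power of an explicit ideal $J$. We call this hypothesis (J). The proofs in \cite{BHHMS4,Ber25,DLLM} take it as an input too.

Section~\ref{sec:ann} proves Theorem~\ref{thm:intro-faithful}. Section~\ref{sec:fl} shows that (J) implies $\dim_\F\pi^T<\infty$, and proves Theorem~\ref{thm:intro-fl}. Beyond Section~\ref{sec:prelim}, these two sections use only standard commutative algebra.

Section~\ref{sec:global} deduces Theorem~\ref{thm:intro-global}. In \cite[Theorem~5.1]{Ber25} this theorem is proved under standing assumptions on the level and at the other places above $p$; in that setting we take (J) from \cite{BHHMS1}, as Bertoletti does. The introduction of \cite{Ber25} words the theorem without those assumptions; in that generality we take (J) from Sorgdrager's thesis \cite{Sor}, as in \cite{DLLM}.

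\section{Preliminaries}\label{sec:prelim}

Until Section~\ref{sec:global}, and unless we say otherwise, $K$ is any finite extension of $\Qp$ and $\F$ is any finite field of characteristic $p$. We normalise the valuation by $\val(p)=1$. Representations are over $\F$, and $\pi^\vee:=\Hom_\F(\pi,\F)$ carries the contragredient action. For $x\in K$ put
\[
u(x):=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad u^-(x):=\begin{pmatrix}1&0\\x&1\end{pmatrix}.
\]

\subsection{Measures}

Let $A:=\F[\![\OK]\!]$ be the Iwasawa algebra of the additive group $\OK$. We view its elements as measures, that is, as linear forms on the space $C^\infty(\OK,\F)$ of locally constant functions, and we write $\delta_x$ for the Dirac measure at $x$. The ring $A$ is a power series ring over $\F$ in the elements $\delta_e-1$, where $e$ runs over a $\Zp$-basis of $\OK$. In particular it is a complete noetherian local domain. Let $\m_A$ be its maximal ideal.

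For $a\in\OK$, let $a_*\mu$ be the pushforward of $\mu\in A$ under $x\mapsto ax$. Then
\begin{equation}\label{eq:frob}
\mu^Q=Q_*\mu\qquad\text{whenever $Q$ is a power of $|\F|$},
\end{equation}
because $(\sum\lambda_x\delta_x)^Q=\sum\lambda_x\delta_{Qx}$ in each group ring $\F[\OK/p^n]$.

Let $h\colon\OK\to\GL_2(K)$ be a continuous homomorphism and $\pi$ a smooth representation of $\GL_2(K)$. For $\xi\in\pi$ the function $x\mapsto h(x)\xi$ is locally constant, and
\[
h(\mu)\xi:=\int_{\OK}h(x)\xi\,d\mu(x)
\]
defines an algebra homomorphism $A\to\End_\F(\pi)$, $\mu\mapsto h(\mu)$.

\subsection{The torus}\label{sec:torus}

Fix $\beta,\gamma\in K^\times$ with $\val(\beta\gamma)>2/(p-1)$. For $x\in\OK$ set
\begin{equation}\label{eq:tau}
\tau(x):=\exp\begin{pmatrix}0&\beta x\\\gamma x&0\end{pmatrix}
=\begin{pmatrix}c(x)&\beta x\,s(x)\\\gamma x\,s(x)&c(x)\end{pmatrix},
\end{equation}
where
\[
c(x):=\sum_{n\ge0}\frac{(\beta\gamma x^2)^n}{(2n)!},\qquad
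s(x):=\sum_{n\ge0}\frac{(\beta\gamma x^2)^n}{(2n+1)!}.
\]
Since $\val((2n+1)!)\le 2n/(p-1)$, both series converge uniformly on $\OK$, and their terms with $n\ge1$ have positive valuation. So $c$ and $s$ are continuous, take values in the principal units, and equal $1$ at $x=0$. The map $\tau\colon\OK\to\SL_2(K)$ is a continuous injective homomorphism. We put $T:=\tau(\OK)$, so that $\tau$ identifies $A$ with $\F[\![T]\!]$.

\subsection{The main hypothesis}\label{sec:hyp}

In this subsection $K$ is unramified of degree $f$, we have $p\ge5$, and $\F$ admits $f$ embeddings $\kappa_0,\dots,\kappa_{f-1}$ of the residue field $\F_q$. Let $I_1\subseteq\GL_2(\OK)$ be the upper pro-$p$ Iwahori subgroup and $Z_1$ its centre. Write $\Lambda:=\F[\![I_1/Z_1]\!]$, let $\m$ be its maximal ideal, and let $\gr$ denote the associated graded for the $\m$-adic filtration. Let $y_j,z_j\in\m/\m^2$ be the classes of
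\[
\sum_{\lambda\in\F_q^\times}\kappa_j(\lambda)^{-1}\bigl(u([\lambda])-1\bigr),\qquad
\sum_{\lambda\in\F_q^\times}\kappa_j(\lambda)^{-1}\bigl(u^-(p[\lambda])-1\bigr),
\]
where $[\lambda]$ is the Teichm\"uller lift. We use the following facts from \cite[\S5.3]{BHHMS1}, in the notation of \cite[\S3.1]{BHHMS2}. The ring $\gr\Lambda$ is noetherian, the $y_j,z_j$ form a basis of $\m/\m^2$, and the two-sided ideal $J$ generated by all the $y_jz_j$ and $z_jy_j$ has commutative quotient
\begin{equation}\label{eq:Rbar}
\overline R:=(\gr\Lambda)/J\cong\F[y_j,z_j\mid 0\le j<f]/(y_jz_j\mid0\le j<f).
\end{equation}
Our hypothesis on a smooth representation $\pi$ of $\GL_2(K)$ is:
\begin{enumerate}
\item[(J)] $\pi$ is admissible, has a central character, and $J^N\gr(\pi^\vee)=0$ for some $N\ge1$.
\end{enumerate}
The central character is trivial on the pro-$p$ group $Z_1$, so $\pi^\vee$ is indeed a $\Lambda$-module.

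\section{On the annihilator of $\pi$}\label{sec:ann}

Here we prove Theorem~\ref{thm:intro-faithful}. We first determine the ideals of $A$ that are stable under dilations, and then produce such an ideal from an annihilator in $\F[\![T]\!]$.

\subsection{On the structure of invariant ideals}

The next lemma is a case of \cite[Th\'eor\`eme~1.1]{HMS}; see \cite{Chai,Ard} for more general rigidity theorems. The device in our proof, which is to treat $t^Q$ as independent of $t$ when $Q$ is large, is borrowed from Chai \cite{Chai}.

\begin{lemma}\label{lem:ideal}
Let $\fa\subseteq A$ be an ideal such that $a_*\fa\subseteq\fa$ for all $a\in\OK^\times$. Then $\fa=0$ or $A/\fa$ is finite.
\end{lemma}

\begin{proof}
Suppose that $A/\fa$ is infinite, hence of positive Krull dimension. Choose a prime $\mathfrak p\supseteq\fa$ with $\dim A/\mathfrak p=1$. The normalisation of the complete local domain $A/\mathfrak p$ is finite over it, so it is isomorphic to $k[\![t]\!]$ for a finite extension $k/\F$. We obtain a local homomorphism of $\F$-algebras $\theta\colon A\to k[\![t]\!]$ which kills $\fa$ but not $\m_A$. Thus
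\[
\chi(x):=\theta(\delta_x)=\sum_{i\ge0}\phi_i(x)t^i
\]
is a nontrivial continuous character $\OK\to1+tk[\![t]\!]$. The functions $\phi_i\colon\OK\to k$ are locally constant, $\phi_0=1$, and $\theta(\mu)=\sum_it^i\int\phi_i\,d\mu$ for all $\mu\in A$, by continuity.

Put $\phi_{i,a}(x):=\phi_i(ax)$, and let $E\subseteq C^\infty(\OK,k)$ be the $k$-span of the $\phi_{i,a}$ for $i\ge0$ and $a\in\OK^\times$. Every $\mu\in\fa$ vanishes on $E$, because $\theta(a_*\mu)=0$. So it suffices to show that $E=C^\infty(\OK,k)$.

\paragraph{Step 1.} $E$ is a subalgebra.

We prove by induction on $j$ that $\phi_{i,a}\phi_{j,b}\in E$ for all $i\ge0$ and $a,b\in\OK^\times$. Let $Q>\max\{i,1\}$ be a power of $|k|$. Then $a+Qb$ is a unit, and
\[
\chi\bigl((a+Qb)x\bigr)=\chi(ax)\chi(bx)^Q
=\Bigl(\sum_{n\ge0}\phi_{n,a}(x)t^n\Bigr)\Bigl(\sum_{l\ge0}\phi_{l,b}(x)t^{Ql}\Bigr).
\]
As $i<Q$, comparing coefficients of $t^{i+Qj}$ gives
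\[
\phi_{i+Qj,\,a+Qb}=\phi_{i,a}\phi_{j,b}+\sum_{0\le l<j}\phi_{i+Q(j-l),\,a}\,\phi_{l,b}.
\]
The left-hand side lies in $E$ by definition, and the last sum lies in $E$ by induction. Hence $\phi_{i,a}\phi_{j,b}\in E$.

\paragraph{Step 2.} $E$ separates points.

Suppose that all $\phi_{i,a}$ agree at two points $x\ne x'$. Then $\chi$ is trivial on $(x-x')\OK^\times$, hence on the group $(x-x')\OK$ which this set generates. That group has finite index in $\OK$, and $1+tk[\![t]\!]$ is torsion-free. So $\chi$ is trivial, a contradiction.

\medskip
The Stone--Weierstrass argument now applies. For $\phi\in E$, the function $1-(\phi-\phi(x))^{|k|-1}\in E$ is the indicator of the level set of $\phi$ through $x$. By Step~2 and compactness, every compact open subset of $\OK$ is a finite union of finite intersections of such level sets. Its indicator therefore lies in $E$, and $E=C^\infty(\OK,k)$.
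\end{proof}

\subsection{Faithfulness}

The following theorem takes the place of the faithfulness assertion in \cite[Theorem~1.1]{Zhao}. It requires neither admissibility nor any condition on $\gr(\pi^\vee)$.

\begin{thm}\label{thm:faithful}
Let $\pi$ be a smooth representation of $\GL_2(K)$. If $\tau(\mu)=0$ on $\pi$ for some nonzero $\mu\in A$, then $\SL_2(K)$ acts trivially on $\pi$.
\end{thm}

\begin{proof}
We first show that $u(\mu)=0$ on $\pi$. Let $Q$ be a power of $|\F|$ and put $g_Q:=\diag(1,\beta Q)$. By \eqref{eq:frob} we have $\tau(Q_*\mu)=\tau(\mu)^Q=0$ on $\pi$. Conjugating by $g_Q$ gives
\begin{equation}\label{eq:int}
\int_{\OK}g_Q\,\tau(Qx)\,g_Q^{-1}\,\xi\;d\mu(x)=0\qquad\text{for all }\xi\in\pi.
\end{equation}
As $Q$ grows it tends to $0$ in $K$, so \eqref{eq:tau} shows that
\[
g_Q\,\tau(Qx)\,g_Q^{-1}
=\begin{pmatrix}c(Qx)&x\,s(Qx)\\\beta\gamma Q^2x\,s(Qx)&c(Qx)\end{pmatrix}
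\longrightarrow\begin{pmatrix}1&x\\0&1\end{pmatrix},
\]
uniformly in $x\in\OK$. Fix $\xi\in\pi$. Its stabiliser is open, so for $Q$ large enough the integrand in \eqref{eq:int} equals $u(x)\xi$ for every $x$. Hence $u(\mu)\xi=0$.

The ideal $\fa:=\{\nu\in A\mid u(\nu)=0\text{ on }\pi\}$ is therefore nonzero. It is stable under $a_*$ for $a\in\OK^\times$, because $u(a_*\nu)$ is the conjugate of $u(\nu)$ by $\diag(a,1)$. By Lemma~\ref{lem:ideal} the ring $A/\fa$ is finite, so $\delta_x-1\in\fa$ for some $x\ne0$. Thus $u(x)$ acts trivially on $\pi$, and so do its $\GL_2(K)$-conjugates. These include $u(b)$ and $u^-(b)$ for all $b\in K^\times$, which generate $\SL_2(K)$.
\end{proof}

\section{Torus invariants and finite length}\label{sec:fl}

We now show that hypothesis (J) makes $\pi^T$ finite-dimensional (Proposition~\ref{prop:inv}), and that this alone forces $\pi$ to have finite length (Theorem~\ref{thm:fl}).

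\subsection{Torus invariants}

The next proposition is the finite generation step of \cite[Theorem~1.1]{Zhao}, carried out on the Iwahori subgroup.

\begin{prop}\label{prop:inv}
Keep the assumptions of Section~\ref{sec:hyp}, and define $T$ using $(\beta,\gamma)=(1,p)$. If $\pi$ satisfies \textup{(J)}, then $\dim_\F\pi^T<\infty$. If moreover $N=1$, then $\dim_\F\pi^T\le2^f\dim_\F\pi^{I_1}$.
\end{prop}

\begin{proof}
The map $\ell\colon I_1\to\m/\m^2$, $g\mapsto g-1$, is a group homomorphism. Conjugation by $\diag(-1,1)$ negates every $y_j$ and $z_j$, hence acts by $-1$ on $\m/\m^2$. It fixes the diagonal matrices of $I_1$, so $\ell$ vanishes on them. For $x\in\OK$ we have
\[
\tau(x)=u^-(px')\,\diag\bigl(c(x),c(x)^{-1}\bigr)\,u(x'),\qquad x':=x\,s(x)/c(x)\equiv x\pmod p.
\]
Therefore $\tau(x)\in I_1$ and $\ell(\tau(x))=\ell(u(x))+\ell(u^-(px))$. It follows that
\[
W_j:=\sum_{\lambda\in\F_q^\times}\kappa_j(\lambda)^{-1}\bigl(\tau([\lambda])-1\bigr)\in\m
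\]
has class $y_j+z_j$ in $\m/\m^2$.

For a left $\gr\Lambda$-module $L$, put $\Phi(L):=L/\sum_j(y_j+z_j)L$. This is a right exact functor to vector spaces. By \eqref{eq:Rbar},
\[
\Phi(\overline R)\cong\F[y_0,\dots,y_{f-1}]/(y_0^2,\dots,y_{f-1}^2)
\]
has dimension $2^f$. Let $M:=\pi^\vee$. The module $\gr M$ is generated by its degree zero part $(\pi^{I_1})^\vee$, which is finite-dimensional. Its filtration by the $J^i\gr M$ is finite, and the successive quotients are finitely generated $\overline R$-modules. Hence $d:=\dim_\F\Phi(\gr M)$ is finite, and $d\le2^f\dim_\F\pi^{I_1}$ if $N=1$.

For $n\ge1$, filter the vector space $M_n:=M/(\m^nM+\sum_jW_jM)$ by the images of the $\m^iM$. The associated graded space is a quotient of $\Phi(\gr M)$, so $\dim_\F M_n\le d$. Any finite-dimensional subspace of $\pi^T$ pairs to zero with each $W_jM$ and, by smoothness, with $\m^nM$ for some $n$. It thus embeds in the dual of $M_n$. We conclude that $\dim_\F\pi^T\le d$.
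\end{proof}

\subsection{Finite length}

We return to arbitrary $p$, $K$ and $T$. The proof below is a variant of the rank count in \cite[\S2]{DLLM}.

\begin{thm}\label{thm:fl}
Let $\pi$ be a smooth representation of $\GL_2(K)$ with $\dim_\F\pi^T<\infty$. Then $\pi$ has finite length. Counted with multiplicity, at most $\dim_\F\pi^T$ of its Jordan--H\"older factors are infinite-dimensional.
\end{thm}

\begin{proof}
For a subquotient $\pi'$ of $\pi$, view $\pi'^\vee$ as a compact $A$-module through $\tau$. Then
\[
\pi'^\vee/\m_A\pi'^\vee=(\pi'^T)^\vee.
\]
By the topological Nakayama lemma, $\pi^\vee$ is generated by $\dim_\F\pi^T$ elements. As $A$ is noetherian, every $\pi'^\vee$ is finitely generated, and so every $\pi'^T$ is finite-dimensional. Let $\rk(\pi')$ be the generic rank of $\pi'^\vee$ over the domain $A$. It is additive in short exact sequences, and $\rk(\pi)\le\dim_\F\pi^T$.

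If $\rk(\pi')=0$, then some nonzero $\mu\in A$ kills $\pi'^\vee$, which means that $\tau((-1)_*\mu)=0$ on $\pi'$. Since $T\subseteq\SL_2(K)$, Theorem~\ref{thm:faithful} yields
\begin{equation}\label{eq:rank0}
\rk(\pi')=0\ \Longrightarrow\ \pi'=\pi'^T.
\end{equation}

Descending chains of subrepresentations of $\pi$ stabilise, because their annihilators form ascending chains in the noetherian module $\pi^\vee$. Now let $\pi_1\subseteq\pi_2\subseteq\cdots$ be an ascending chain. The integers $\rk(\pi_i)$ are nondecreasing and bounded, hence constant for $i\ge n$, say. By \eqref{eq:rank0}, all the $\pi_i/\pi_n$ with $i\ge n$ lie in the finite-dimensional space $(\pi/\pi_n)^T$. So this chain stabilises too, and $\pi$ has finite length.

Finally, \eqref{eq:rank0} shows that each infinite-dimensional Jordan--H\"older factor has rank at least $1$, which gives the bound.
\end{proof}

\begin{remark}
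Let $p>2$ and let $K$ be arbitrary, with uniformiser $\varpi$. The choice $(\beta,\gamma)=(p^2,p^2\varpi)$ gives the torus of \cite{Zhao}. The finite generation step of \cite[Theorem~1.1]{Zhao} shows that $\dim_\F\pi^T<\infty$ for every object $\pi$ of the category $\mathcal D$ of \cite{DLLM}. So Theorem~\ref{thm:fl} also reproves the finite length assertion of \cite[Theorem~1.2]{DLLM}, and shows that the condition imposed there on the action of the centre holds automatically.
\end{remark}

\section{Global results}\label{sec:global}

We keep $F$, $v$, $K$, $\F$ and $\rbar$ as in Section~\ref{sec:main}, and write $\rbar_w$ for the restriction of $\rbar$ to a decomposition group at $w$. As in \cite[\S5]{Ber25}, the algebra $D$ is split above $p$, and is either split at one real place (the indefinite case) or at none (the definite case). Fix a maximal order $\mathcal O_D$, and identify $(\mathcal O_D)_w^\times$ with $\GL_2(\mathcal O_{F_w})$ at the finite places where $D$ splits.

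Let $\widetilde\pi(V^v)$ be the Hecke eigenspace attached to $\rbar$ in
\[
\varinjlim_{V_v}H^1_{\text{\'et}}(X_{V^vV_v}\times_F\overline F,\F)
\qquad\text{or}\qquad
C^\infty\bigl(D^\times\backslash(D\otimes_F\mathbb A_F^\infty)^\times/V^v,\F\bigr),
\]
in the indefinite or definite case respectively. We define $\pi(V^v)$ by \eqref{eq:pi} in the indefinite case, and put $\pi(V^v):=\widetilde\pi(V^v)$ in the definite case. We may and do assume that $\pi(V^v)\ne0$.

The \emph{standard assumptions} are the following. They are implied by the hypotheses of \cite[Theorem~5.1]{Ber25}.
\begin{enumerate}[(a)]
\item The representation $\rbar$ is generic, and for every $w\mid p$ the representation $\rbar_w$ is generic in the sense of \cite[Definition~11.7]{BP}.
\item $S$ is a finite set of finite places, containing those above $p$ and those where $D$ or $\rbar$ ramifies. For $w\in S$ prime to $p$, the framed deformation ring of $\rbar_w^\vee$ is formally smooth over $W(\F)$.
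\item $w_1\notin S$ is a finite place with $\Norm(w_1)\not\equiv1\pmod p$. The eigenvalues of $\rbar(\Frob_{w_1})$ have ratio outside $\{1,\Norm(w_1)^{\pm1}\}$, and $w_1$ divides no element $\zeta+\zeta^{-1}-2$ with $\zeta\neq1$ a root of unity in a quadratic extension of $F$.
\item $V^v=\prod_{w\ne v}V_w$, where $V_w\subseteq(\mathcal O_D)_w^\times$, with equality for $w\notin S\cup\{w_1\}$.
\end{enumerate}

\begin{newthm}\label{thm:global}
The $\GL_2(K)$-representation $\pi(V^v)$ is of finite length in each of the following cases:
\begin{enumerate}[(i)]
\item the standard assumptions hold;
\item $p\ge5$, and $V^v$ is arbitrary.
\end{enumerate}
\end{newthm}

Genericity forces $p\ge5$, so (ii) contains both (i) and Theorem~\ref{thm:intro-global}. We prove (i) separately because it needs only global results that \cite{Ber25} already uses.

Under the standard assumptions, call $V^v$ \emph{small} if the elements of $V_{w_1}$ are upper unipotent modulo $w_1$ and if, for each $w\mid p$ other than $v$, the group $V_w$ lies in $1+p\mathrm M_2(\mathcal O_{F_w})$ and is normal in $\GL_2(\mathcal O_{F_w})$. In that case the finite group
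\[
\Delta:=\prod_{w\mid p,\ w\ne v}\GL_2(\mathcal O_{F_w})/V_w
\]
acts on $\pi(V^v)$, commuting with $\GL_2(K)$. For an irreducible representation $\sigma$ of $\Delta$ we put
\[
\pi(V^v,\sigma):=\Hom_\Delta\bigl(\sigma,\pi(V^v)\bigr).
\]
The next statement gathers the global results that we quote.

\begin{newthm}\label{thm:inputs}\leavevmode
\begin{enumerate}[(i)]
\item \textup{(\cite[\S4]{BDJ})} For $V'^v\subseteq V^v$, the natural map $\pi(V^v)\to\pi(V'^v)$ is injective. Moreover, $\pi(V^v)$ embeds $\GL_2(K)$-equivariantly in $\widetilde\pi(V^v)$.
\item \textup{(\cite{BHHMS1})} If the standard assumptions hold and $V^v$ is small, then each $\pi(V^v,\sigma)$ is zero or satisfies \textup{(J)} with $N=1$.
\item \textup{(\cite[proof of Theorem~5.3.1]{Sor})} If $p\ge5$, then $\widetilde\pi(V^v)$ satisfies \textup{(J)}.
\end{enumerate}
\end{newthm}

Part (i) is obvious in the definite case, and uses the irreducibility of $\rbar$ in the indefinite case.

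For (ii), write $\sigma=\bigotimes_w\sigma_w$ as a product of Serre weights and put $\pi:=\pi(V^v,\sigma)$. By \cite{GK}, $\pi$ is zero unless each $\sigma_w$ is a Serre weight of $\rbar_w^\vee$. In that case $\pi$ is admissible with a central character, and \cite[Theorem~8.4.2 and Proposition~6.4.6]{BHHMS1} give $[\pi[\m^3]:\chi]=[\pi[\m]:\chi]$ for every character $\chi$ of the Iwahori subgroup occurring in $\pi[\m]$. By \cite[proof of Corollary~5.3.5]{BHHMS1}, this implies $J\gr(\pi^\vee)=0$.

We quote (iii), which builds on \cite{DPS}, in the form recorded in \cite[\S1]{DLLM}: for absolutely irreducible $\rbar$, the Hecke eigenspace is admissible, has a central character and satisfies the Casimir annihilation condition. For $K$ unramified and $p\ge5$, that condition is equivalent to the annihilation of $\gr(\widetilde\pi(V^v)^\vee)$ by a power of $J$; see \cite[\S2.2]{Zhao}.

\begin{proof}[Proof of Theorem \ref{thm:global}]
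Let $T$ be as in Proposition~\ref{prop:inv}. By Theorem~\ref{thm:fl}, it is enough to show that $\pi(V^v)^T$ is finite-dimensional.

(i) Shrinking $V_w$ at $w_1$ and at the places $w\ne v$ above $p$ preserves the standard assumptions. By Theorem~\ref{thm:inputs}(i) we may therefore suppose that $V^v$ is small. For each of the finitely many irreducible representations $\sigma$ of $\Delta$, the space
\[
\Hom_\Delta\bigl(\sigma,\pi(V^v)^T\bigr)=\pi(V^v,\sigma)^T
\]
is finite-dimensional, by Theorem~\ref{thm:inputs}(ii) and Proposition~\ref{prop:inv}. So the $\F[\Delta]$-module $\pi(V^v)^T$ has finite-dimensional socle. Since $\Delta$ is finite, this module embeds in the injective envelope of its socle, which is again finite-dimensional.

(ii) By Theorem~\ref{thm:inputs}(i), $\pi(V^v)^T$ embeds in $\widetilde\pi(V^v)^T$. The latter is finite-dimensional by Theorem~\ref{thm:inputs}(iii) and Proposition~\ref{prop:inv}.
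\end{proof}

\end{document}
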